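\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\co}[1]{\overline{#1}}

\title{A short proof that infinite induced-saturated graphs exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Groenland, Johnston, Morrison and Scott proved that, for every finite graph $H$ with both an edge and a non-edge, some countably infinite graph has no induced copy of $H$ but acquires one under any non-empty locally finite set of changes. Their proof depends on computer searches, including one over all graphs with at most 11 vertices. We give a short proof that needs no computer and treats small and large graphs together.
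\end{abstract}

\section{Introduction}\label{sec:intro}
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. To \emph{perturb} a pair of vertices is to change it from an edge to a non-edge or the other way round. An $H$-free graph is \emph{$H$-induced-saturated} if it stops being $H$-free whenever one pair is perturbed. In an infinite graph we can ask for much more. A \emph{locally finite perturbation} of $G$ is the result of perturbing a non-empty set of pairs, only finitely many of which contain any given vertex.

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS}]\label{thm:main}
For every finite graph $H$ that is neither complete nor edgeless, there is a countably infinite $H$-free graph all of whose locally finite perturbations contain an induced copy of $H$.
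\end{theorem}

The proof in~\cite{BGJMS} sorts the graphs on at least 12 vertices into a few families, by an argument that includes a computer search. A second search tests every smaller graph against seven criteria and leaves eight exceptions. The small graphs require four further infinite graphs, each designed for the purpose.

Our proof has three constructions and no enumeration. Apart from elementary facts, it uses only two classical results on chordal and split graphs, which are stated in Section~\ref{sec:notation}.

Several ingredients come from~\cite{BGJMS}: fixing one pair at a time, gluing blown-up graphs along pairs while forbidding a subgraph of $H$, passing to the complement at a small cut, and controlling neighbourhoods by covering them with few cliques. We prove everything that we need of these. The saving comes from a substitution argument that handles all prime graphs at once, and from a structural argument showing that gluing handles all graphs that are not split. What is left is a family of split graphs with twins, which can be dealt with directly.

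\paragraph{Finite induced-saturated graphs}
Induced saturation was introduced by Martin and Smith~\cite{MS}, whose work shows that no finite graph on two or more vertices is $P_4$-induced-saturated. Finite examples are known for many other graphs (see e.g.~\cite{AC,BESYY,Choi,Dvorak}). Fan, Hajebi, Hajebi and Spirkl~\cite{FHHS} conjectured that they exist for every non-complete $H$ if only edge deletions are considered. Liu~\cite{Liu} gave a computer-assisted proof of this, building on the structural results of~\cite{BGJMS}. The graphs that we call atoms also appear in his criterion for edge deletion.

\paragraph{Paper overview}
Section~\ref{sec:ideas} sketches the argument and Section~\ref{sec:notation} sets up the notation. Sections~\ref{sec:prime}, \ref{sec:atoms} and~\ref{sec:split} each contain one construction, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. We end with an open problem.

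\section{Some proof ideas}\label{sec:ideas}
Given an $H$-free graph $G$ and a pair $xy$, we want to enlarge $G$ without creating $H$, in such a way that perturbing $xy$ does create $H$. If this can always be done within some class of $H$-free graphs, then the theorem follows by taking a limit.

\subsection{Prime graphs and substitution}
When $H$ is prime, we may replace $x$ by a copy of $H-v$ and remain $H$-free. We then perturb the pairs between $y$ and this copy one by one, aiming to make $y$ play the role of $v$. At some step $H$ appears for the first time, and we stop just before that step. The pair we were about to perturb is indistinguishable from $xy$ as far as $G$ is concerned, so it can serve as $xy$. We never need to know where the copy of $H$ lies.

\subsection{Atoms and gluing}
Suppose that $C$ is a 2-connected induced subgraph of $H$. Gluing two $C$-free graphs along a pair can create $C$ only if that pair is a cut of the new copy. We choose $C$ so that no edge is a cut, which makes gluing along edges harmless. For non-edges, it is enough to find an edge of $C$ that lies on no short cycle. When there is no such edge, we can use either a pair of twins or the complement of $H$.

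\subsection{Outline of the proof}
\begin{itemize}
\item Section~\ref{sec:prime} handles prime graphs, with isolated and dominating vertices added.
\item Section~\ref{sec:atoms} handles every $H$ such that $H$ or $\co H$ contains an atom. The cycles $C_4$ and $C_5$ are atoms, so only split graphs remain.
\item In Section~\ref{sec:split} we find that a remaining graph, or its complement, has two false twins of degree one or two. Either gluing applies again, or the twins are attached to the unique vertex or edge that lies in the most maximal cliques. In the second case we forbid $H$ by bounding this number.
\end{itemize}

\section{Notation and definitions}\label{sec:notation}
All graphs are simple and countable, and $H$ is always finite. The words ``contains'', ``copy'' and ``embedding'' refer to induced subgraphs, and an \emph{extension} of $G$ is a graph that has $G$ as an induced subgraph. We write $\co G$ for the complement of $G$, and $G^{uv}$ for $G$ with the pair $uv$ perturbed. For a set $T$ of vertices, $N(T)$ is the set of vertices outside $T$ with a neighbour in $T$. The \emph{join} of two non-empty graphs is their disjoint union with all edges between them added. The empty set counts as a clique, an \emph{$r$-clique} has exactly $r$ vertices, and $K_5^-$ is $K_5$ minus an edge.

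Two vertices are \emph{twins} if every other vertex is adjacent to both or neither of them. They are \emph{true twins} if they are adjacent and \emph{false twins} otherwise. No vertex $v$ has both a true twin $x$ and a false twin $y$, since $xy$ would be an edge (like $xv$) and a non-edge (like $vy$).

A vertex is \emph{simplicial} if its neighbourhood is a clique. A graph is \emph{split} if its vertex set can be partitioned into a clique and an independent set. We use the following two results.
\begin{itemize}
\item (Dirac~\cite{Dirac}.) A finite non-empty graph with no induced cycle of length at least four has a simplicial vertex.
\item (F\"oldes and Hammer~\cite{FH}.) A finite graph is split if and only if it contains none of $C_4$, $\co{C_4}$ and $C_5$.
\end{itemize}

\paragraph{Good graphs and fixed pairs}
We call $H$ \emph{good} if the conclusion of Theorem~\ref{thm:main} holds for it. By taking complements, $H$ is good if and only if $\co H$ is. As in~\cite{BGJMS}, a pair $xy$ of $G$ is \emph{fixed} if $H$ is contained in every locally finite perturbation of $G$ that perturbs $xy$. A fixed pair stays fixed in every extension.

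\begin{lemma}\label{lem:limit}
Let $\cF$ be a class defined by forbidding finite induced subgraphs, which includes the edgeless graphs but not $H$. Suppose that for every $G\in\cF$ and every pair $xy$ of $G$, some extension of $G$ in $\cF$ has $xy$ fixed. Then $H$ is good.
\end{lemma}
\begin{proof}
The members of $\cF$ are $H$-free, and $\cF$ is closed under unions of increasing sequences of extensions. Let $G_0$ be infinite and edgeless. Given $G_i$, list its pairs, fix them one after another, and let $G_{i+1}$ be the union of the resulting graphs. Then $\bigcup_i G_i$ lies in $\cF$ and all of its pairs are fixed.
\end{proof}

\begin{observation}\label{obs:greedy}
Suppose that $H^{uv}$ can be embedded in $G$ one vertex at a time, starting with $u\mapsto x$ and $v\mapsto y$, so that each later step offers infinitely many choices whatever was chosen before. Then $xy$ is fixed.
\end{observation}
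\begin{proof}
Consider a locally finite perturbation that perturbs $xy$. At each step, only finitely many vertices form a perturbed pair with a vertex already chosen, so we can avoid them. We obtain a copy of $H^{uv}$ in $G$ whose only perturbed pair is $xy$, and the perturbation turns it into $H$.
\end{proof}

\section{Prime graphs}\label{sec:prime}
A \emph{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all or none of $M$. A finite graph on at least three vertices is \emph{prime} if its only module with two or more vertices is the whole vertex set. A prime graph and its complement are both connected. To \emph{substitute} a graph $X$ for a vertex $x$ of $G$, replace $x$ by $X$ and make every vertex of $X$ adjacent to the former neighbours of $x$. These notions go back to Gallai~\cite{Gallai}.

If $P$ is prime and $G$ and $X$ are $P$-free, then so is the result of the substitution. Indeed, a copy of $P$ meets $X$ in a module of that copy, so it either lies in $X$ or has at most one vertex there.

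\begin{lemma}\label{lem:prime}
Suppose that $H$ arises from a prime graph $P$ by adding zero or more vertices in turn, each adjacent to all or none of the vertices already present. Then $H$ is good.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:limit} to the class of $P$-free graphs. Let $xy$ be a pair in a $P$-free graph $G$. Choose a vertex $v$ of $P$ and substitute $P-v$ for $x$; the result is $P$-free. Now perturb, one at a time, those pairs $wy$ with $w\in V(P-v)$ whose adjacency differs from that of $wv$ in $P$. At the end, $y$ and $P-v$ form a copy of $P$. So at some step we have a $P$-free graph $G'$ and are about to perturb a pair $wy$ that creates $P$.

No pair containing $w$ has been perturbed so far, and neither has any pair of $G-x$. Renaming $w$ as $x$ therefore makes $G'$ an extension of $G$. Perturbing $xy$ in $G'$ creates a copy of $P$, which must use $x$ and $y$. Substitute an infinite independent set for each of the other vertices of this copy.

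Finally, for each vertex added to $P$ to form $H$, in order, add an infinite independent set adjacent to all or none of the current graph, as appropriate. This amounts to substituting into a graph on two vertices, so the graph stays $P$-free. By Observation~\ref{obs:greedy}, $xy$ is now fixed.
\end{proof}

\section{Graphs containing an atom}\label{sec:atoms}
A \emph{cut} is a set of at most two vertices whose deletion leaves at least two components. An \emph{atom} is a finite non-complete graph in which no cut is a clique. (This adapts a notion from decomposition by clique separators~\cite{Tarjan}, where separators of all sizes are considered.) Atoms are 2-connected and have at least four vertices, and the only one with exactly four is $C_4$. Examples include $C_5$, all non-complete 3-connected graphs, and the join of any two non-complete graphs. Our goal in this section is the following.

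\begin{theorem}\label{thm:atom}
If $H$ or $\co H$ contains an atom, then $H$ is good.
\end{theorem}

\subsection{Blow-ups and gluing}
A \emph{rooted graph} has a set of at most two distinguished vertices, its \emph{roots}. It has two \emph{blow-ups}. The \emph{clique blow-up} substitutes an infinite clique for each vertex that is not a root, and the \emph{independent blow-up} substitutes an infinite independent set. We regard $C^{uv}$ as rooted at $u$ and $v$. The first two parts of the next lemma are from~\cite[Section~4]{BGJMS}.

\begin{lemma}\label{lem:blowup}
Let $C$ be a finite graph with an edge and a non-edge.
\begin{enumerate}
\item[(a)] If neither $u$ nor $v$ has a true (resp.\ false) twin in $C$, then the clique (resp.\ independent) blow-up of $C^{uv}$ is $C$-free.
\item[(b)] There is an edge $uv$ for which $C^{uv}$ has a $C$-free blow-up, and also such a non-edge.
\item[(c)] If $C$ is an atom, then every rooted graph $F\not\cong C$ on at most four vertices has a $C$-free blow-up.
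\end{enumerate}
\end{lemma}
\begin{proof}
For (a), by complementation it suffices to treat true twins. Form $D$ by keeping one vertex from each class of true twins of $C$. Then $D$ has no true twins, and $C^{uv}$ and $D^{uv}$ have isomorphic clique blow-ups. A copy of $D$ in the clique blow-up of $D^{uv}$ uses at most one vertex from each substituted clique. This forces $D\cong D^{uv}$, which is impossible as the numbers of edges differ.

For (b), apply (a) to a pair of true twins if there is one (they have no false twins), and to any edge otherwise. Complementation gives the non-edge.

For (c), suppose that both blow-ups contain $C$. Then $F$ is not complete, so its independent blow-up, and hence $C$, is $K_4$-free. A simplicial vertex of $C$ would then have at most two neighbours, and they would form a cut. So $C$ has no simplicial vertex, and by Dirac's theorem it has an induced cycle of length at least four. Such a cycle has no true twins, so its presence in the clique blow-up forces $F\cong C_4$. The two blow-ups now show that $C$ is bipartite and has no independent set of size three. Hence $C\cong C_4\cong F$, a contradiction.
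\end{proof}

Let $C$ be a finite 2-connected graph. If $\{s,t\}$ is a cut and $S$ is a component of $C-\{s,t\}$, then we call $C[S\cup\{s,t\}]$, rooted at $s$ and $t$, a \emph{piece} of $C$. Note that $s$ and $t$ both have neighbours in $S$. A rooted graph is \emph{safe} if it is $C$-free and no piece embeds in it with roots going to roots.

To \emph{glue} a rooted graph $\Gamma$ onto $G$, we identify its roots with vertices of $G$ that induce the same graph, and add no further edges. If $G$ is $C$-free and $\Gamma$ is safe, then the result is $C$-free. Indeed, a copy of $C$ would have a vertex outside $G$ and a vertex outside $\Gamma$. The roots would then be a cut of this copy, and one of its pieces would lie in $\Gamma$.

Now suppose that $C$ is an induced subgraph of $H$, and that the other vertices of $H$ are partitioned into sets $T_1,\dots,T_m$ such that each set
\[
R_i=N(T_i)\cap\bigl(V(C)\cup T_1\cup\dots\cup T_{i-1}\bigr)
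\]
has size at most two. Given a pair $uv$ of $C$, put $R_0=\{u,v\}$ and $T_0=V(C)\setminus R_0$. Let $F_i$ be the graph $H^{uv}[T_i\cup R_i]$ rooted at $R_i$, so that $F_0=C^{uv}$. We call $uv$ a \emph{gate} if each of $F_0,\dots,F_m$ has a safe blow-up. Gates are a variant of the gatekeepers of~\cite{BGJMS}.

\begin{lemma}\label{lem:gates}
If some edge and some non-edge of $C$ are gates, then $H$ is good.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:limit} to the class of $C$-free graphs. Given a pair $xy$ in a $C$-free graph, choose a gate $uv$ which is an edge exactly when $xy$ is not, and let $\Gamma_i$ be a safe blow-up of $F_i$. Glue $\Gamma_0$ onto $xy$. Then, for $i=1,\dots,m$ in turn, glue a new copy of $\Gamma_i$ along every embedding of $F_i[R_i]$ in the graph obtained at stage $i-1$. The result is $C$-free. Embedding $T_0,T_1,\dots,T_m$ in this order, we have infinitely many choices for each vertex, so $xy$ is fixed by Observation~\ref{obs:greedy}.
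\end{proof}

\begin{corollary}\label{cor:3conn}
If $C$ is non-complete and 3-connected, and $|T_i|\le2$ for all $i\ge1$, then $H$ is good.
\end{corollary}
\begin{proof}
Here $C$ is an atom with no pieces and at least five vertices. So the two pairs given by Lemma~\ref{lem:blowup}(b) are gates, by Lemma~\ref{lem:blowup}(c).
\end{proof}

\begin{corollary}\label{cor:near}
If deleting at most two vertices from $H$ or $\co H$ leaves a non-complete 3-connected graph, then $H$ is good.
\end{corollary}
\begin{proof}
We may assume that this graph lies in $H$. Extend it to a maximal 3-connected induced subgraph $C$. Each vertex outside $C$ has at most two neighbours in $C$. We can take the sets $T_i$ to be single vertices, in a suitable order, unless there are two adjacent vertices $p,q$ outside $C$, each with exactly two neighbours in $C$. In that case they have the same two neighbours, as otherwise $H$ would be 3-connected, and we take $T_1=\{p,q\}$. Now apply Corollary~\ref{cor:3conn}.
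\end{proof}

\subsection{Finding gates}
A \emph{maximal atom} of $H$ is an induced subgraph that is inclusion-wise maximal among those that are atoms.

\begin{lemma}\label{lem:maximal}
If $C$ is a maximal atom of $H$, then $N(T)$ is a clique of size at most two for every component $T$ of $H-C$.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$, and may assume that $H\ne C$. Then $H$ has a cut that is a clique. Deleting it does not disconnect $C$, so it leaves a component $S$ disjoint from $C$. The lemma holds for $H-S$, and $N(S)$ is a clique of size at most two, so it meets at most one component of $H-S-C$. If it meets none, then $S$ is a new component of $H-C$. If it meets $T$, then $N(S)\cap V(C)\subseteq N(T)$, so $S\cup T$ is a component of $H-C$ with the same neighbours in $C$ as $T$. The other components are unaffected.
\end{proof}

Call a maximal atom $C$ of $H$ \emph{tight} if every component $T$ of $H-C$ has at most two vertices and satisfies $H[T\cup N(T)]\not\cong C$. For a tight atom, we take $T_1,\dots,T_m$ to be these components, so that $R_i=N(T_i)$ is a clique for $i\ge1$. The pieces of an atom have non-adjacent roots, so any $C$-free graph whose roots form a clique is safe. By Lemma~\ref{lem:blowup}(c), it follows that
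\begin{equation}\label{eq:gate}
\text{$uv$ is a gate if every $F_i$ with $R_i=\{u,v\}$ has a safe blow-up.}
\end{equation}
In particular, the non-edge given by Lemma~\ref{lem:blowup}(b) is a gate.

Let $\{s,t\}$ be a cut of $C$ and let $S$ be a component of $C-\{s,t\}$. Let $A$ be the component of $H-\{s,t\}$ containing $S$, and let $B$ be the rest of $H-\{s,t\}$. We call $A$ and $B$ the \emph{sides}. Since the sets $N(T_i)$ are cliques, a path with both ends in $C$ can be shortened by omitting its vertices outside $C$. Therefore $A\cap V(C)=S$, each of $s$ and $t$ has a neighbour in $C$ on each side, and a shortest $s$--$t$ path through $A$ lies in the piece.

\begin{lemma}\label{lem:tight}
Suppose that $H$ is not good and that $C$ is a tight atom of $H$. Then $C$ has a cut, no edge of $C$ is a gate, and every edge of $C$ lies in a triangle of $H$.
\end{lemma}
\begin{proof}
The first two assertions follow from Corollary~\ref{cor:3conn} and Lemma~\ref{lem:gates}. Let $d\ge2$ be the largest distance between the roots within any piece of $C$.

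We claim that every edge $uv$ of $C$ lies on a cycle of $H$ of length at most $d+1$. Suppose not, and consider any $F_i$ with $R_i=\{u,v\}$. Its roots are at distance more than $d$, and this remains true in its blow-ups, so no piece embeds in them with roots going to roots. Moreover, $F_i$ has a $C$-free blow-up. For $i=0$ this is Lemma~\ref{lem:blowup}(a): as $uv$ is in no triangle and $C$ has minimum degree at least two, neither end has a true twin in $C$. For $i\ge1$ it is Lemma~\ref{lem:blowup}(c), as $F_i$ has two vertices at distance more than two and so is not $C_4$. Thus $uv$ is a gate by~\eqref{eq:gate}, a contradiction.

It remains to show that $d=2$. Suppose that $d\ge3$, and take a cut $\{s,t\}$ with sides $A$ and $B$ such that every $s$--$t$ path through $A$ has length at least $d$. If $s$ had just one neighbour $w$ on one of the sides, then $sw$ would be an edge of $C$. Every cycle through $sw$ would consist of an $s$--$t$ path through each side, and so have length at least $d+2$, contrary to the claim. Hence $s$, and likewise $t$, has at least two neighbours on each side. As they have no common neighbour in $A$, we get $|A|\ge4$ and $|B|\ge2$.

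In $\co H$, all edges between $A$ and $B$ are present, $st$ is an edge, every vertex of $A$ is adjacent to $s$ or $t$, and each of $s$ and $t$ has two neighbours in $A$ that the other lacks. Delete at most two vertices from $\co H$. If some vertex of $B$ survives, then what is left of $A\cup B$ is connected, and $s$ and $t$, if present, are still linked to $A$ by paths. Otherwise we are left with $A\cup\{s,t\}$, which is connected. So $\co H$ is 3-connected and not complete, contradicting Corollary~\ref{cor:near}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atom}]
Suppose that $H$ is not good, and let $n=|V(H)|$. Among all atoms contained in $H$ or $\co H$, choose one, $C$, with the most vertices. We may assume that it lies in $H$.

We first check that $C$ is tight. Let $T$ be a component of $H-C$ with $|T|\ge2$. Both $T$ and $C-N(T)$ contain an edge, so $\co H-N(T)$ is the join of two non-complete graphs, and hence an atom. Thus $C$ has at least $n-2$ vertices and $|T|=2$. If also $H[T\cup N(T)]\cong C$, then $H$ consists of two 4-cycles sharing an edge. This graph is prime, being connected and triangle-free with no false twins, so it is good by Lemma~\ref{lem:prime}. Components with one vertex clearly meet the definition, so $C$ is tight.

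By Lemma~\ref{lem:tight}, $C$ has a cut $\{s,t\}$. Name its sides $A$ and $B$ so that $|A|\le|B|$. There are edges of $C$ from each of $s$ and $t$ to each side, and they lie in triangles of $H$, so both sides contain an edge. Hence $\co H[A\cup B]$ is the join of two non-complete graphs. By Corollary~\ref{cor:near}, it is not 3-connected. It follows that $|A|=2$ and that $\co H[B]$ is disconnected (which is automatic if $|B|=2$). Write $A=\{p,q\}$. The triangles show that $p$ and $q$ are true twins adjacent to $s$ and $t$. As $s$ and $t$ are non-adjacent, $p$ and $q$ lie in $C$ by Lemma~\ref{lem:maximal}.

Suppose that every edge of $C$ lies in a triangle of $C$. Then, in every piece, each root has two adjacent neighbours. The independent blow-up of $C^{pq}$ is $C$-free by Lemma~\ref{lem:blowup}(a), and the neighbourhood of the root $p$ in it is independent, so this blow-up is safe. Since $p$ has no neighbour outside $C$, \eqref{eq:gate} shows that $pq$ is a gate, contradicting Lemma~\ref{lem:tight}.

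So some edge of $C$ forms a triangle with a vertex $w$ outside $C$. Then $w\in B$, and $|B|\ge3$ because we saw that a side with two vertices lies in $C$. The component of $H-C$ containing $w$ has a vertex $z$ that is simplicial in $H$: take $z=w$ if the component is $\{w\}$, and take its other vertex otherwise. Choose $b\in B$ in a different component of $\co H[B]$ from $z$. The vertices of that component are all adjacent in $H$ to $z$, and hence to each other. So $b$ is isolated in $\co H[B]$.

Finally, extend $\co H[A\cup B]$ to a maximal atom of $\co H$. This atom has at least five vertices and misses at most two, so it is tight. In $\co H$ the neighbourhood of $p$ is $B$, so the edge $pb$ lies in no triangle. This contradicts Lemma~\ref{lem:tight} for $\co H$.
\end{proof}

\section{The remaining split graphs}\label{sec:split}
In the next two lemmas, $H$ is a split graph whose vertex set is partitioned into a clique $K$ and an independent set $I$. An \emph{ear} is a vertex of $I$ with degree two.

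\subsection{Two disjoint ears}
\begin{lemma}\label{lem:ears}
If $H$ has two ears $p,q$ with disjoint neighbourhoods, then $H$ is good.
\end{lemma}
\begin{proof}
Note that $|K|\ge4$. Let $C$ be obtained from $H$ by deleting the vertices of degree at most one, and let the sets $T_i$ be these single vertices. Then $C$ is 2-connected, and for $i\ge1$ the independent blow-up of $F_i$ is a forest with at most one root, so it is safe. Every cut of $C$ lies in $K$, and each component that it leaves either meets $K$ or is a single ear. So in every piece, the roots are adjacent and have a common neighbour.

It follows that the edge given by Lemma~\ref{lem:blowup}(b) is a gate. The non-edge $pq$ is also a gate. Indeed, neither $p$ nor $q$ has a true twin, so the clique blow-up of $C^{pq}$ is $C$-free, and its roots have no common neighbour. Now apply Lemma~\ref{lem:gates}.
\end{proof}

\subsection{False twins of small degree}
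The \emph{link} of a clique is the subgraph induced by the common neighbours of its vertices. The next lemma develops the treatment of forests and of $K_{1,1,p}$ in~\cite{BGJMS}.

\begin{lemma}\label{lem:links}
Let $a,a'\in I$ be false twins with neighbourhood $Z$, where $r=|Z|\in\{1,2\}$. Suppose that the link of every $r$-clique of $H$ is a disjoint union of cliques, and that the link of $Z$ has more components than that of any other $r$-clique. Then $H$ is good.
\end{lemma}
\begin{proof}
Let the link of $Z$ have $k+1$ components. Two of these are $\{a\}$ and $\{a'\}$, so $k\ge1$. We apply Lemma~\ref{lem:limit} to the class $\cF$ of graphs in which the link of every $r$-clique is a disjoint union of at most $k$ cliques.

\begin{claim*}
Let $G\in\cF$ and let $W\subseteq U$ be finite sets of its vertices, where $W$ is a clique or has no $r$-clique. Suppose that adding to $G[U]$ a new vertex $w$ with neighbourhood $W$ gives a graph in $\cF$. Then some extension of $G$ in $\cF$ has infinitely many vertices whose neighbourhood in $U$ is $W$.
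\end{claim*}

If $W$ has no $r$-clique, add an infinite independent set with neighbourhood $W$. This creates no $(r+1)$-clique, so we stay in $\cF$.

Otherwise fix an $r$-clique $L\subseteq W$. We will add an infinite clique whose vertices are adjacent in $G$ to exactly a set $Q$, which is either
\begin{enumerate}
\item[(i)] the union of $L$ with a component of its link, or
\item[(ii)] $L$ itself, provided that its link has fewer than $k$ components.
\end{enumerate}
Both options keep us in $\cF$. The link of a new $r$-clique is a clique, and among the old $r$-cliques only those in $Q$ are affected. In (i), $Q$ is a maximal clique, so for each $r$-clique $L'\subseteq Q$ the new vertices simply enlarge the component $Q\setminus L'$ of its link. In (ii), they add one component to the link of $L$.

We must arrange that $Q\cap U=W$. If $W\ne L$, use the component containing $W\setminus L$. It has no other vertex of $U$, as such a vertex would form an induced three-vertex path in the link of $L$ with $w$ and a vertex of $W\setminus L$. If $W=L$, then $w$ is isolated in the link of $L$, so $U$ meets fewer than $k$ components of the link of $L$ in $G$. Use a component that misses $U$ if there is one, and option (ii) otherwise. This proves the claim.

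Now let $xy$ be a pair in $G\in\cF$. If it is an edge, let $uv=aa'$, and otherwise let $uv=ab$ for some $b\in Z$. In both cases $H^{uv}\in\cF$: the link of $Z$ has lost a component, the link of an $r$-clique meeting $\{a,a'\}$ is a clique, and no other link has changed. Order the vertices of $H^{uv}$ by taking $u$ and $v$, then the rest of $Z$, then the rest of $K$, and then the rest of $I$. The earlier neighbours of each vertex form a clique, with one exception when $r=2$ and $uv=ab$, in which case they form the non-edge $ab$. So the claim applies at each step.

Put $G_2=G$. For $i=3,\dots,|V(H)|$, apply the claim successively to the countably many embeddings of the first $i-1$ vertices in $G_{i-1}$. This gives an extension $G_i\in\cF$ in which each of them extends to the $i$th vertex in infinitely many ways. By Observation~\ref{obs:greedy}, $xy$ is fixed in the last of these graphs.
\end{proof}

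\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ have an edge and a non-edge. By Theorem~\ref{thm:atom}, we may assume that neither $H$ nor $\co H$ contains $C_4$, $C_5$ or $K_5^-$. In particular, $H$ is split.

Let $M$ be minimal among the modules of $H$ with at least two vertices. If $|M|\ge3$, then $H[M]$ is prime, so it contains a three-vertex path. Two vertices adjacent to all of $M$ would now give $C_4$ or $K_5^-$. Hence at most one vertex outside $M$ is adjacent to all of $M$ and, by complementation, at most one is adjacent to none of it. Adding these in a suitable order, we see that Lemma~\ref{lem:prime} applies.

We may therefore assume that $|M|=2$, so $H$ or $\co H$ has false twins. Among all false twins in the two graphs, choose a pair $a,a'$ of largest degree, say in $H$. Their neighbourhood $Z$ is a clique of size at most two, since $H$ contains neither $C_4$ nor $K_5^-$.

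Partition $V(H)$ into a clique $K$ and an independent set $I$, with $I$ as large as possible. Then every vertex of $K$ has a neighbour in $I$. If one of the twins were in $K$, this neighbour would force the other into $K$ as well; so $a,a'\in I$ and $Z\subseteq K$. Since $\co H$ does not contain $K_5^-$,
\begin{equation}\label{eq:two}
\text{every vertex of $K$ has at most two non-neighbours in $I$.}
\end{equation}
A vertex of $K$ with exactly two is an ear of the split graph $\co H$.

\medskip\noindent\emph{Case 1: $|Z|=2$.}
Choose $a,a'$ so that $Z$ is the neighbourhood of as many ears as possible. Suppose that another pair $Z'$ is the neighbourhood of equally many, including $c$ and $c'$, and pick $b\in Z\setminus Z'$ and $b'\in Z'\setminus Z$. By~\eqref{eq:two}, these are ears of $\co H$ with neighbourhoods $\{c,c'\}$ and $\{a,a'\}$, so Lemma~\ref{lem:ears} applies to $\co H$.

Suppose instead that there is no such $Z'$. An edge with an end in $I$ has a clique as its link. Since $H$ does not contain $K_5^-$, a vertex of $I$ with at least three neighbours is adjacent to all of $K$, and the link of each edge is a disjoint union of cliques. So the link of an edge in $K$ has one component for each ear attached to that edge, together with exactly one more if $|K|\ge3$. Thus Lemma~\ref{lem:links} applies.

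\medskip\noindent\emph{Case 2: $|Z|\le1$.}
By~\eqref{eq:two}, every vertex of $K\setminus Z$ has neighbourhood $\{a,a'\}$ in $\co H$. By the choice of $a,a'$, there is at most one such vertex.

If $Z=\emptyset$, then $K=\{c\}$ and $c$ is adjacent to all of $I\setminus\{a,a'\}$. Either $c$ has two neighbours, which are false twins of degree one, or $c$ and its only neighbour are false twins of degree two in $\co H$. Both contradict the choice of $a,a'$, so $Z=\{b\}$ for some $b$. If $K=\{b\}$, then $H$ is a star together with some isolated vertices, and Lemma~\ref{lem:links} applies.

Finally, let $K=\{b,c\}$, where $c$ is adjacent to all of $I\setminus\{a,a'\}$. The vertices $b$ and $c$ have at most one common neighbour, as two would be false twins of degree two. If $b$ has two non-neighbours in $I$, then $b$ and $c$ are ears of $\co H$ with disjoint neighbourhoods, and Lemma~\ref{lem:ears} applies. Otherwise, the link of $b$ is a disjoint union of three cliques, the link of $c$ is a disjoint union of at most two, and the link of every other vertex is a clique. So Lemma~\ref{lem:links} applies, and $H$ is good in all cases.
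\end{proof}

\section{Open problems}
It is conjectured in~\cite{BGJMS} that Theorem~\ref{thm:main} has an analogue for every non-transitive tournament, where perturbing a pair means reversing its arc. The proofs of Lemma~\ref{lem:limit} and Lemma~\ref{lem:prime} (with $H=P$) use infinite independent sets only as infinite $P$-free structures. Replacing them by infinite transitive tournaments therefore proves the conjecture for prime tournaments. Our other two constructions leave most pairs of old and new vertices non-adjacent, and this has no direct counterpart in a tournament.

\begin{problem}
Let $T$ be a finite tournament that is neither transitive nor prime. Is there a countably infinite $T$-free tournament in which reversing any non-empty locally finite set of arcs creates a copy of $T$?
\end{problem}

\end{document}
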